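# Arbitrary scaling for the breakup of invariant tori in smooth Hamiltonian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which scaling indices can occur at the breakup of an invariant torus in a $C^\infty$ Hamiltonian flow with two degrees of freedom. The indices considered are the dimension of the invariant measure and the exponents of the negative moments of the distance between neighboring orbits. They obey a few elementary inequalities, and we prove that every solution of these inequalities is realized by a critical torus. This holds for all quadratic irrationals and for almost every frequency. For the golden mean, the area multiplier, which equals $18.828\ldots$ at the nontrivial renormalization-group fixed point, takes every value from its integrable value $17.944\ldots$ upward. The proof uses no computer.

## I. INTRODUCTION

A Diophantine invariant torus survives a weak perturbation of an integrable system and is destroyed by a strong one. At the threshold between the two regimes, golden tori are observed to scale with exponents that are the same in many different models [1–3].

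Chandre, Govin, Jauslin and Koch [4] studied this transition with a renormalization transformation for Hamiltonians quadratic in the actions. They found numerically a nontrivial fixed point $H_*$, with area multiplier $\lambda_*\approx18.828$. In the picture that guides their work, $H_*$ attracts the critical surface, which bounds the set of Hamiltonians with a smooth golden torus. It then fixes the scaling of critical tori.

Much of the local part of this picture has since been established by computer-assisted proofs. Koch constructed a nontrivial fixed point, and showed that Hamiltonians on its strong local stable manifold have nondifferentiable golden tori [5]. Existence and hyperbolicity results for area-preserving maps are in Ref. [6]. Away from the fixed point, numerical studies have found cycles of the renormalization [7], and the extent of the universality class has remained unclear [8]. The critical circles that have been computed appear to have Hölder conjugacies and singular invariant measures [8,9].

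Irregular invariant curves have also been constructed directly, for twist maps of low regularity [10,11] and recently, by Wang, for $C^\infty$ maps [12]. Wang's curves have wandering intervals and special frequencies with unbounded partial quotients. They are not claimed to lie at a breakup threshold.

Here we find all the values that the scaling indices can take on the critical surface in the class $C^\infty$. We consider the Hamiltonians used as initial data in Ref. [4],
$$
H(\mathbf A,\boldsymbol\varphi)=\tfrac12(\boldsymbol\Omega\cdot\mathbf A)^2+\boldsymbol\omega_0\cdot\mathbf A+f(\boldsymbol\varphi),\tag{1.1}
$$
where $\boldsymbol\Omega=(1,0)$, $\boldsymbol\omega_0=(\omega,-1)$, and the angles are taken modulo 1. With $\boldsymbol\varphi=(x,-t)$ and $V(x,t)=f(x,-t)$, the motion is given by
$$
\ddot x=F(x,t),\qquad F=-V_x.\tag{1.2}
$$
We assume that $\omega$ is irrational and that its approximants $p_n/q_n$ satisfy
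$$
q_{n+1}\le q_n(\log q_n)^A\tag{1.3}
$$
for some $A$ and all large $n$. All quadratic irrationals and almost all real numbers have this property.

An *$\omega$-torus* is a continuous periodic invariant graph $\dot x=\psi(x,t)$ whose orbits have mean velocity $\omega$. A *hull function* for it is a continuous function $u(\theta,t)$, strictly increasing in $\theta$, such that the curves $u(\theta,\cdot)$ are its orbits and
$$
u(\theta+p-q\omega,\,t+q)=u(\theta,t)+p,\qquad (p,q)\in\mathbb Z^2.\tag{1.4}
$$
Let $\Gamma$ be the lattice of the vectors $(p-q\omega,q)$, and let $\langle\cdot\rangle$ be the mean over its fundamental domain $[0,1]^2$.

Let $\mathcal D$ be the set of $V\in C^\infty(\mathbb T^2)$ that have a smooth hull function with $u_\theta>0$. Let $\mathcal E$ be the set of those with no $\omega$-torus. We call $V$ *critical* if it belongs to the $C^\infty$ closures of both $\mathcal D$ and $\mathcal E$.

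Put $\ell_\delta(\theta,t)=u(\theta+\delta,t)-u(\theta-\delta,t)$. The torus has *indices* $(d,\zeta)$, with $d>0$ and $\zeta:[0,\infty)\to\mathbb R$, if as $\delta\to0$
$$
\ell_\delta=\delta^{1/d+o(1)}\ \text{ almost everywhere},\qquad
\langle\ell_\delta^{-s}\rangle=\delta^{-\zeta(s)+o(1)}\ \text{ for all } s\ge0.\tag{1.5}
$$
Thus $d$ is the dimension of the invariant measure on a section $t=\text{const}$. A smooth torus has $d=1$ and $\zeta(s)=s$.

The area multiplier can be defined without choosing a renormalization scheme. For $\nu=(p,q)$, let $W(\nu)$ be the minimum of $\int_0^q(\frac12\dot x^2-V)\,dt$ over curves with $x(q)=x(0)+p$. Set
$$
\Delta_n=W(\nu_n)+W(\nu_{n+1})-W(\nu_n+\nu_{n+1}),\qquad \nu_n=(p_n,q_n).\tag{1.6}
$$
Take $\omega=1/\gamma$, with $\gamma=(1+\sqrt5)/2$. One step of the transformation of Ref. [4] shifts $n$ by two and multiplies actions by a factor $\lambda$. Accordingly, we define the area multiplier as $\lambda=\lim\Delta_n^{-2/n}$. For $V=0$ it equals $\gamma^6=17.944\ldots$.

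We call $(d,\zeta)$ *admissible* if
$$
d\le1,\quad \zeta\text{ is convex},\quad\zeta(0)=0,\quad\zeta(s)\ge\frac sd,\quad\frac{1+\zeta(s)}s\text{ is nonincreasing}.\tag{1.7}
$$

**Theorem.** *Assume (1.3). The indices of an $\omega$-torus, when they exist, are admissible. Conversely, for every admissible pair there is a critical $V\in C^\infty(\mathbb T^2)$ whose $\omega$-torus has a hull function with these indices. It can be chosen with the following properties.*

*(a) $\Delta_n=q_n^{-1-\zeta(2)+o(1)}$.*

*(b) The hull function is not Hölder continuous. If $d=1$, the invariant measure is nevertheless absolutely continuous.*

*(c) $\|F\|_{C^1}$ is as small as we wish.*

*(d) Every admissible pair is realized by a critical potential in every $C^\infty$ neighborhood of $V$.*

Taking $\zeta$ linear gives the following consequence.

**Corollary.** *For every $d\in(0,1]$ and every $\lambda\ge\gamma^{2+4/d}$, some $C^\infty$ Hamiltonian (1.1) has a critical golden torus of dimension $d$ and area multiplier $\lambda$. In particular, every $\lambda\ge\gamma^6$ occurs.*

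The mechanism is as follows. On a smooth torus, a very short interval of phases, of length $r$, may be stretched during one period to a length $r^{o(1)}$. We call this region a *window*. A force placed in the window, with amplitude a positive power of $r$, is small in every $C^N$. It is still strong enough to steer the orbits on the phase scale $r$. We use it to impose a chosen distortion and to open the next window.

Several ingredients are borrowed. Prescribing the invariant graph and deducing the force goes back to Herman [10], and successive conjugations to Anosov and Katok [13]. Building a prescribed renormalized map from many elementary ones is in the spirit of Turaev [14]. The destruction argument of Sec. III D is Mather's [15].

## II. TRANSFORMATION OF HULL FUNCTIONS

We first recall Birkhoff's estimate. The difference $\ell$ of two distinct orbits on an $\omega$-torus never vanishes. Hence $v=\dot\ell/\ell$ satisfies $|\dot v+v^2|\le\sup|F_x|$ for all time. Since $v$ does not blow up in either direction, $v^2\le\sup|F_x|$. It follows that $\psi$ is bounded and Lipschitz, with constants depending only on $\omega$ and $\|F\|_{C^1}$, and that
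$$
\psi_t+\psi\psi_x=F\quad\text{almost everywhere}.\tag{2.1}
$$
When $F=-V_x$, the bracket in the identity
$$
(\tfrac12\dot x^2-V)\,dt=\tfrac12(\dot x-\psi)^2dt+\big[\psi\,dx-(\tfrac12\psi^2+V)\,dt\big]\tag{2.2}
$$
is therefore a closed form. Its integral over closed curves of type $(p,q)$ is a linear function of $(p,q)$.

Any smooth $u$ that satisfies (1.4) and has $J=u_\theta>0$ is a hull function for the smooth periodic force defined by $u_{tt}=F(u,t)$. We postpone the condition $\int F\,dx=0$ to Sec. III A. Along a curve $x=u(\theta(t),t)$,
$$
\ddot x-F(x,t)=J\ddot\theta+2J_t\dot\theta+J_\theta\dot\theta^2.\tag{2.3}
$$
The right side vanishes exactly on the orbits of the Hamiltonian $\frac12mP^2$, where $m=J^{-2}$ and $P$ is conjugate to $\theta$. This is the normal form of Ref. [4], in which only the function $m$ remains.

Fix an admissible pair $(d,\zeta)$ and a large integer $k_0$. Put $K_k=e^{\sqrt k}$, $r_{k_0}=w_{k_0}=e^{-k_0^2}$, $\tau_{k_0}=1$, and
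$$
r_{k+1}=r_ke^{-k}K_k^{-3},\qquad w_{k+1}=w_kK_k^{-3},\qquad\tau_{k+1}=\tau_k/(2K_k).\tag{2.4}
$$
Then
$$
k^2/2\le\log(1/r_k)\le k^2,\qquad K_k/\tau_k\le e^{2k^{3/2}},\qquad w_k\ge r_k.\tag{2.5}
$$
For fixed $k_0$ and $k\to\infty$, we also have $w_k=r_k^{o(1)}$ and $r_{k+1}=r_k^{1+o(1)}$.

We often drop the index $k$, and write $+$ for $k+1$. The letter $C$ denotes constants, and $\Pi$ denotes quantities bounded by a fixed power of $k$. These bounds depend only on $\omega,d,\zeta$, and on $s$ or the order of a derivative where these occur. Each such $\Pi$ is $o(K)$.

Derivatives of all orders are measured with the Gevrey majorant
$$
|h|_{z,\tau}(y,t)=\sum_{a,b\ge0}\frac{z^a\tau^b}{a!\,b!\,(a+b)!}\,|\partial_y^a\partial_t^bh(y,t)|.
$$
We write $\|h\|_{z,\tau}$ for its supremum, and $[h]_{z,\tau}$ for the supremum with the term $a=b=0$ omitted. For functions of one variable we drop $\tau$. The rules of calculation (A1)–(A5) are in Appendix A.

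A smooth hull function is *of level $k$* if:

(i) $[\log J]_{r,\tau}\le1$;

(ii) $u(0,t)=\omega t$ for $0\le t\le1$;

(iii) $rJ\ge w$ on a window $Q=I\times[0,1]$, where $I$ is an interval of length $r$.

We regard $Q$ modulo $\Gamma$, and denote by $\hat Q\subset\mathbb T^2$ its image under $(\theta,t)\mapsto(u,t)$. From (i) and $\int_0^1J\,d\theta=1$ we get
$$
|\partial_\theta\log J|\le1/r,\quad|\partial_t\log J|\le1/\tau,\quad rJ\le2,\quad\langle m\rangle\ge1.\tag{2.6}
$$
The unit of action at this level is $\varepsilon=r^3/\langle m\rangle\le r^3$.

**Proposition.** *For large $k$, every $u$ of level $k$ can be transformed into a hull function $u_+(\theta,t)=u(X(\theta,t),t)$ of level $k+1$, with $|X-\theta|\le r/K$ and $\hat Q_+\subset\hat Q$. The force $F_+-F$ is supported in $\hat Q$, and*
$$
\|F_+-F\|_{C^N}\le C(K/\tau)^C\,\varepsilon\,w^{-N-1}\qquad(N\ge1),\tag{2.7}
$$
$$
\log\langle J_+^{-s}\rangle-\log\langle J^{-s}\rangle=k(\zeta(s)-s)+o(k)\qquad(s\ge0).\tag{2.8}
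$$
*Outside a set of measure $3k^{-2}$,*
$$
|\log(J_+/J)+k(1/d-1)|\le1.\tag{2.9}
$$
*If $d=1$, then at each time $X=\theta$ outside a set of phases of measure $k^{-2}$.*

The transformation has four steps:

(1) A decomposition of the torus into two thin towers.

(2) The choice of a distortion of the cross section of a tower, factored into maps close to the identity.

(3) The realization of each factor by forces acting in the window.

(4) An assembly, in which the distortion is built, held for most of the height of the tower, and undone.

We now describe these steps, and in doing so prove the Proposition.

**Step 1.** Let $\delta_n=|q_n\omega-p_n|$, so that $1/(2q_{n+1})<\delta_n<1/q_{n+1}$. By (1.3), for $1\le L\le r^{-2}$, all the gaps between the points $j\omega$ mod 1, $0\le j\le L$, lie between $1/(\Pi L)$ and $\Pi/L$.

We can thus fix an integer $T\le\Pi/r$ such that any $T$ consecutive points $\theta+j\omega$ meet every arc of length $r/2$. The arcs of length $r$ centered at these points cover the circle. Since $J(\theta,t+j)=J(\theta+j\omega,t)$, Eq. (2.6) gives
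$$
\int_j^{j+T}J(\theta,t)^{-s}dt\ge e^{-s/2}\,\langle J^{-s}\rangle/r\qquad(\theta\in\mathbb R,\ j\in\mathbb Z).\tag{2.10}
$$

Let $I_n$ be the interval between $0$ and $q_n\omega-p_n$. The first $q_{n+1}$ rotates of $I_n$ and the first $q_n$ rotates of $I_{n+1}$ tile the circle. The *towers* $I_n\times[0,q_{n+1}]$ and $I_{n+1}\times[0,q_n]$ therefore form a fundamental domain of $\Gamma$. Take the least $n$ with $\delta_n\le r/K$. Each tower then has the form $[\theta_0,\theta_0+\rho]\times[0,q]$, with
$$
r/K^2\le\rho\le r/K,\qquad q\ge K/(\Pi r).
$$

In a tower we write $\theta=\theta_0+\rho y$. An integer $j$ is *good* if $[\theta_0,\theta_0+\rho]\times[j,j+1]$ lies in the window. Among any $T$ consecutive integers, one is good.

**Step 2.** Let $z=k^{-6}$. The following lemma is proved in Appendix B.

**Lemma 1.** *There are $M\le\Pi$ diffeomorphisms $g_j$ of $\mathbb R$, with $g_j-\mathrm{id}$ supported in $(0,1)$ and $\|g_j^{\pm1}-\mathrm{id}\|_z\le z/100$, such that the maps $\phi_0=\mathrm{id}$, $\phi_j=g_j\circ\cdots\circ g_1$ have these properties.*

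*(a) $\phi_j'\le\Pi e^k$ for all $j$, and $\phi_M'=e^k$ on an interval of length at least $e^{-k}/\Pi$.*

*(b) Both $\int_0^1(\phi_M')^{-s}$ and $\max_j\int_0^1(\phi_j')^{-s}$ equal $e^{k(\zeta(s)-s)+o(k)}$.*

*(c) $\phi_M'=e^{-k(1/d-1)}$ on $[0,1]$, outside a set of measure $2k^{-2}$. If $d=1$, all $g_j-\mathrm{id}$ are supported in $[1-k^{-2},1]$.*

**Step 3.** Each factor is realized by a *move*. The orbits are pushed at one good time, follow the old equation of motion, and are stopped at a later good time. The details are in Appendix C.

**Lemma 2.** *Let $t_1$ and $t_2-1$ be good, with $t_2-t_1\ge T$. Let $g-\mathrm{id}$ be supported in $(0,1)$, with $\|g-\mathrm{id}\|_z\le z/100$. There is a smooth $Y(y,t)$ on $\mathbb R\times[t_1,t_2]$ which equals $y$ near $t_1$, equals $g(y)$ near $t_2$, and equals $y$ off the support of $g-\mathrm{id}$. It satisfies*
$$
[Y]_{z,\tau/K}\le2z,\qquad\|\log Y_y\|_{z/2,\,\tau/2K}\le1/3.\tag{2.11}
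$$
*The curves $x=u(\theta_0+\rho Y,t)$ solve $\ddot x=F+G$, where $G(x,t)$ is supported in $\hat Q$ and obeys the bound (2.7).*

**Step 4.** Extend the list of factors by $g_{M+j}=g_{M+1-j}^{-1}$ for $1\le j\le M$. Then $\phi_{2M-j}=\phi_j$, and $\phi_{2M}=\mathrm{id}$.

Each move fits in a block of $3T$ units of time. In each tower, place the first $M$ moves in $[0,3MT]$ and the last $M$ in $[q-3MT,q]$. These blocks occupy a fraction at most $\Pi/K\le k^{-2}$ of the height. We call the rest the *holding period*.

During move $j$ we set $X=\theta_0+\rho Y_j(\phi_{j-1}(y),t)$, where $Y_j$ is given by Lemma 2. Outside the moves we keep $X$ independent of $t$. Then $X-\theta$ vanishes near the boundary of the towers, so it extends to a smooth $\Gamma$-periodic function. We have $X_\theta>0$ and $|X-\theta|\le r/K$. Property (ii) persists because the segment $\{0\}\times[0,1]$ lies on this boundary. The statements on $F_+-F$ follow from Lemma 2.

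To check (i), let $z_1=e^{-k}/K$, so that $r_+/\rho\le z_1$. We claim that
$$
[\log\phi_j']_{z_1}\le j/(6M),\qquad[\phi_j]_{z_1}\le z/(4M)\qquad(0\le j\le2M).
$$
The first bound for $j$ implies the second, since $[\phi_j]_{z_1}\le z_1e^{1/3}\sup\phi_j'\le\Pi/K$. The second bound, together with (A2), (A3) and $[\log g_{j+1}']_{z/2}\le1/3$, gives $[\log g_{j+1}'\circ\phi_j]_{z_1}\le1/(6M)$. This implies the first bound for $j+1$, and the claim follows by induction.

During move $j$,
$$
\log J_+=\log J(X,t)+\log\partial_yY_j(\phi_{j-1},t)+\log\phi_{j-1}'.
$$
By (2.11), $[X]_{z_1,\tau_+}\le2z\rho\le r/K$ in the variable $y$. Hence the seminorms $[\,\cdot\,]_{z_1,\tau_+}$ of the three terms are at most $1/K$, $1/3$ and $1/3$. Outside the moves the middle term is absent. This proves (i) at level $k+1$.

To check (iii), choose a good $j$ in the holding period. By Lemma 1(a), $X_\theta=e^k$ on the product of $[j,j+1]$ with an interval of length $r_+$. Take this rectangle, modulo $\Gamma$, as $Q_+$. There $(X,t)\in Q$. Hence $\hat Q_+\subset\hat Q$ and $r_+J_+=K^{-3}rJ(X,t)\ge w_+$.

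Finally, $J$ varies by a factor at most $e^{1/K}$ across each horizontal slice of a tower. Integrating over the slices gives the upper bound in
$$
\frac{1}{CK^{2}}\int_0^1(\phi_M')^{-s}\le\frac{\langle J_+^{-s}\rangle}{\langle J^{-s}\rangle}\le C\max_j\int_0^1(\phi_j')^{-s}.
$$
The lower bound follows by keeping $T$ units of one holding period and using (2.10). Lemma 1(b) now yields (2.8). Lemma 1(c) yields (2.9) and the statement for $d=1$. This proves the Proposition. ∎

In summary, the transformation uses one window to install the desired distortion, and it leaves a new window inside the old one. Apart from factors $e^{o(k)}$, the window shrinks by $e^{-k}$ in phase and keeps its width in $x$.

## III. DETERMINATION OF THE CRITICAL HAMILTONIAN; SCALING INDICES

### A. Convergence

We start with $u_{k_0}=\theta+\omega t$ and $F_{k_0}=0$, and iterate the Proposition. By (2.7),
$$
\|F_{k+1}-F_k\|_{C^N}\le r_k^{3-o(1)}\quad\text{for every }N.\tag{3.1}
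$$
Thus $F_k$ converges in $C^\infty$ to a force $F$. For $N=1$, Eqs. (2.5) and (2.7) give the bound $C\exp(Ck^{3/2}-k^2/2)$, uniformly in $k_0$. Hence $\|F\|_{C^1}\to0$ as $k_0\to\infty$.

Since $|u_{k+1}-u_k|\le2/K_k$, the $u_k$ converge uniformly to a function $u$ satisfying (1.4) and $u_{tt}=F(u,t)$. The velocities converge uniformly too. As $\sum_{j\ge k}r_j/K_j\le r_k/2$, we have
$$
u_k(\theta-r_k/2,t)\le u(\theta,t)\le u_k(\theta+r_k/2,t).\tag{3.2}
$$
So $u$ is strictly increasing in $\theta$, and it is the hull function of an $\omega$-torus $\psi$.

It remains to obtain a periodic potential. By (2.1), $\bar F_k(t)=\int F_k\,dx$ has zero mean in $t$. Let $c_k$ be the periodic solution of $\ddot c_k=-\bar F_k$ with zero mean. Then $u_k+c_k$ is a hull function for the force $F_k(x-c_k,t)-\bar F_k(t)$. This force has zero mean in $x$, so it derives from a potential $V_k\in\mathcal D$, which we normalize by $V_k(0,t)=0$. The $V_k$ converge in $C^\infty$ to a potential $V\in\overline{\mathcal D}$, and (c) holds.

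This translation changes neither $\ell_\delta$ nor $\dot x-\psi$. We omit it in Secs. III B and III C.

### B. Dimension and moments

We sum (2.8) and (2.9) over $k$. For (2.9) we use the Borel–Cantelli lemma. Since $\log(r_k/r_{k+1})=k+o(k)$, the result is
$$
\langle J_k^{-s}\rangle=r_k^{s-\zeta(s)+o(1)},\qquad J_k=r_k^{1/d-1+o(1)}\ \text{ almost everywhere}.\tag{3.3}
$$
By (3.2) and (2.6), $\ell_{r_k}/(r_kJ_k)$ lies between two positive constants. This proves (1.5) along the sequence $r_k$. The full limit follows because $\ell_\delta$ increases with $\delta$ and $r_{k+1}=r_k^{1+o(1)}$.

By (3.2) and (iii), there are phases $\theta_k$ such that
$$
u(\theta_k+2r_k,t)-u(\theta_k,t)\ge w_k=r_k^{o(1)}\qquad(0\le t\le1).\tag{3.4}
$$
Hence $u$ is not Hölder continuous.

Suppose that $d=1$, and fix $t$. By the Borel–Cantelli lemma, almost every $\theta$ is moved by only finitely many of the maps $X$. For such $\theta$ we have $u(\theta,t)=u_k(\theta,t)$ for some $k$. The preimage of a null set under $u(\cdot,t)$ is therefore null. The invariant measure is the image of $d\theta$ under $u(\cdot,t)$, so (b) follows.

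### C. Area multiplier

Put $\sigma=1+\zeta(2)$. By (3.3), $\varepsilon_k=r_k^{\sigma+o(1)}$. The force $F-F_k$ is thus bounded by $r_k^{\sigma-o(1)}$, and it is supported in $\hat Q_k$.

Linear functions of $\nu$ cancel in (1.6). By (2.2), we may compute $\Delta_n$ from the action $\int\frac12(\dot x-\psi)^2dt$. We fix a large $k$, write $x=u_k(\theta,t)$, and again drop the index on $J,m,r,w,\varepsilon,Q$. Then
$$
\tfrac12(\dot x-\psi)^2dt=\tfrac12J^2\dot\theta^2dt+\alpha,\qquad\alpha=(\psi_k-\psi)\,dx+\tfrac12(\psi^2-\psi_k^2)\,dt.
$$

We first replace $\alpha$ by a form supported in the window. By (2.1), $d\alpha=(F-F_k)\,dx\wedge dt$. Write this as $Z\,d\theta\wedge dt$. The function $Z$ is supported in $Q$, has zero integral, and satisfies $|Z|\le2\sup|F-F_k|/r$.

Let $\bar Z(t)=\int_IZ\,d\theta$. Choose a bump function $a(\theta)$ on $I$, with integral 1 and $0\le a\le2/r$. The form
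$$
\beta=\Big(\int_{\min I}^\theta(Z-a\bar Z)\,d\theta'\Big)dt-a(\theta)\Big(\int_0^t\bar Z\,dt'\Big)d\theta
$$
is supported in $Q$, and $d\beta=d\alpha$. Since $\alpha-\beta$ is closed, we may replace $W(p,q)$ in (1.6) by
$$
\widetilde W(p,q)=\inf\{\mathcal A:\ \theta(q)-\theta(0)=p-q\omega\},\qquad\mathcal A=\int\big(\tfrac12J^2\dot\theta^2dt+\beta\big).
$$
On $Q$ we have $|\dot\theta|/r\le(1+J^2\dot\theta^2)/w$. Hence, with $\bar\varepsilon=C\sup|F-F_k|/w\le r^{\sigma-o(1)}$,
$$
\int(\tfrac14J^2\dot\theta^2-\bar\varepsilon1_Q)\,dt\le\mathcal A\le\int(J^2\dot\theta^2+\bar\varepsilon1_Q)\,dt.\tag{3.5}
$$

Consider a curve of duration at most $L$, where $1\le L\le r^{-2}$. Let $R$ be the oscillation of $\theta$ along it. By the spacing estimate of Step 1, the strip $|\theta-\theta(t)|\le r$ covers each point of $\mathbb R^2/\Gamma$ at most $\mathcal N=\Pi(1+(R+r)L)$ times. Integrating $1_Q$ and $m$ over the strip gives
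$$
\int1_Q\,dt\le\mathcal N,\qquad\int m\,dt\le C\mathcal N\langle m\rangle/r.\tag{3.6}
$$
The Cauchy–Schwarz inequality gives $R^2\le\int J^2\dot\theta^2dt\int m\,dt$. Therefore
$$
\mathcal A\ge\frac{\varepsilon(R/r)^2}{C\mathcal N}-\bar\varepsilon\mathcal N.
$$

Fix $0<\eta<1/4$, and take $L=r^{\eta-1}$. If $RL\le1$, then $\mathcal N\le\Pi$. If $RL\ge1$, the right side is at least $RL(\varepsilon r^{-2\eta}/\Pi-\Pi\bar\varepsilon)$. So for large $k$, every curve of duration at most $r^{\eta-1}$ satisfies
$$
\mathcal A\ge-\Pi\bar\varepsilon,\qquad\text{and}\qquad\mathcal A\ge r^{\sigma-\eta}\ \text{ if }R\ge r^{1-\eta}.\tag{3.7}
$$

*Lower bound.* Given $n$, take the least $k$ with $r^{\eta-1}\ge2q_{n+2}$. Then $\delta_{n+1}\ge r^{1-\eta}$, and (3.7) gives $\widetilde W(\nu_{n+1})\ge r^{\sigma-\eta}$.

The displacement required for $\nu_n+\nu_{n+1}$ has the same sign as that for $\nu_n$, and is smaller. Follow a curve of type $\nu_n$ until this displacement is reached, and then keep $\theta$ constant. The discarded piece has action at least $-\Pi\bar\varepsilon$ by (3.7). The added piece has action at most $\Pi\bar\varepsilon$ by (3.5) and (3.6). Hence $\widetilde W(\nu_n+\nu_{n+1})\le\widetilde W(\nu_n)+\Pi\bar\varepsilon$, and
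$$
\Delta_n\ge r^{\sigma-\eta}-\Pi\bar\varepsilon\ge r^\sigma=q_n^{-\sigma/(1-\eta)+o(1)}.
$$

*Upper bound.* Now take the largest $k$ with $r^{-1-\eta}\le q_n$. For large $n$ we have $q_n\ge T$, $\delta_n\le r$ and $q_n+q_{n+1}\le r^{-1-2\eta}$.

For $\nu_n$ and $\nu_{n+1}$, use the curve with $\theta(0)=0$ and $\dot\theta$ proportional to $m(0,t)$. By (2.6) and (2.10), it has $\int J^2\dot\theta^2dt\le C\varepsilon$. By (3.6), it spends a time at most $\Pi r^{-2\eta}$ in $Q$. Any curve of type $\nu_n+\nu_{n+1}$ splits into at most $2r^{-3\eta}$ pieces to which (3.7) applies. Thus
$$
\Delta_n\le C\varepsilon+\Pi r^{-3\eta}\bar\varepsilon\le r^{\sigma-4\eta}=q_n^{-(\sigma-4\eta)/(1+\eta)+o(1)}.
$$

Letting $\eta\to0$ proves (a).

### D. Breakup

We show that $V\in\overline{\mathcal E}$. Here $u$ and $\psi$ include the translation of Sec. III A.

Velocities on the torus are bounded. By (3.4), the strip between the orbits with phases $\theta_k$ and $\theta_k+2r$ therefore contains a disk of radius $w/C<1/4$, centered at time $1/2$. Let $U\ge0$ be a periodic bump supported in this disk and equal to $r^{1/2}$ on the concentric disk of half the radius. We can take $\|U\|_{C^N}\le Cr^{1/2}w^{-N}$, which tends to zero as $k\to\infty$.

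Suppose that $V-U$ has an $\omega$-torus $\tilde\psi$. Choose an approximant $p/q$ with $q=r^{-1/2+o(1)}$. By (2.2), there is a constant $E$ such that on all closed curves of type $(p,q)$,
$$
\int\big[\tfrac12(\dot x-\psi)^2+U\big]dt=\int\tfrac12(\dot x-\tilde\psi)^2dt+E.\tag{3.8}
$$
Take an orbit segment of either torus, of duration $q$ and between integer times, which fails to close by a distance $\xi$. Close it by a linear correction during the last quarter unit of time, when $U=0$. By Birkhoff's estimate, the quadratic integral for that torus is then at most $C\xi^2$, uniformly in $k$.

The mean over $\theta$ of $|u(\theta,q)-p-u(\theta,0)|$ equals $|q\omega-p|<1/q$. The phases whose orbit meets the disk during $[0,q]$ have measure at most $2rq<1/2$. Some orbit therefore avoids the disk and closes to within $2/q$. Equation (3.8) gives $E\le C/q^2$.

Now let $x(t)$ be the orbit of $\tilde\psi$ through the center of the disk. Its points at integer times are ordered as for the rotation. Hence the $q$ arcs between $x(j)$ and $x(j+q)-p$, for $-q<j\le0$, are disjoint modulo 1. One of them has length at most $1/q$. Closing the corresponding segment and applying (3.8), we obtain
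$$
r^{1/2}w/C\le\int U\,dt\le C/q^2=r^{1+o(1)}.
$$
This is false for large $k$. Thus $V-U\in\mathcal E$, and $V$ is critical.

To prove (d), use the pair $(d,\zeta)$ at the levels $k<k_1$, and any other admissible pair from a large level $k_1$ on. The arguments above depend only on large $k$. The new limit is therefore critical and has the second pair as its indices. By (3.1), it tends to $V$ in $C^\infty$ as $k_1\to\infty$.

### E. Necessity of the conditions

Consider any $\omega$-torus with indices $(d,\zeta)$. Since $\langle\ell_\delta\rangle=2\delta$, we have $d\le1$. Clearly $\zeta(0)=0$, and $\zeta$ is convex by Hölder's inequality. Almost everywhere convergence implies convergence in measure, which gives $\zeta(s)\ge s/d$.

By Birkhoff's estimate, $\ell_{\delta/2}(\theta',t')\le C\ell_\delta(\theta,t)$ whenever $|\theta'-\theta|\le\delta/2$ and $t\le t'\le t+1$. Hence
$$
\sup\ell_\delta^{-s}\le C\delta^{-1}\langle\ell_{\delta/2}^{-s}\rangle.
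$$
For $s'>s>0$, insert this in $\langle\ell_\delta^{-s'}\rangle\le\langle\ell_\delta^{-s}\rangle\sup\ell_\delta^{s-s'}$. We get
$$
\zeta(s')\le\zeta(s)+(s'-s)\frac{1+\zeta(s)}s,
$$
which is the last condition in (1.7). This completes the proof of the Theorem. ∎

## IV. CONCLUSION

For smooth Hamiltonians, the inequalities (1.7) are the only restrictions on the indices $(d,\zeta)$ of a critical torus. The critical surface thus contains an infinite-dimensional family of scaling behaviors, and no countable collection of fixed points or cycles can account for them all. By (c), the examples can be taken so that the time-one map is a twist map. This contrasts with smooth critical circle maps, where a rotation number of bounded type and the odd order of the critical point determine the small-scale geometry [16].

The potentials constructed here are not analytic, and the Theorem does not contradict universality in a neighborhood of $H_*$. Which indices occur for analytic Hamiltonians is left open.

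There is, however, a consequence at finite scales. The set $\mathcal D$ is open by the KAM theorem [17], and $\mathcal E$ is open by Birkhoff's estimate. Both contain trigonometric polynomials arbitrarily close to $V$, and the segment joining two of them meets $\partial\mathcal D$. Each $\Delta_n$ is continuous in the potential. Hence trigonometric polynomials on $\partial\mathcal D$ reproduce any finite number of the action differences of our examples, to any accuracy.

## APPENDIX A: RULES FOR THE MAJORANTS

Norms of this kind are standard in Gevrey perturbation theory; see Ref. [18]. We use the following rules, the first line being pointwise:
$$
|h_1h_2|_{z,\tau}\le|h_1|_{z,\tau}|h_2|_{z,\tau},\qquad|e^h|_{z,\tau}\le e^h\,e^{[h]_{z,\tau}},\tag{A1}
$$
$$
[h]_{cz,c\tau}\le c\,[h]_{z,\tau}\qquad(0<c\le1),\tag{A2}
$$
$$
[h(Y,t)]_{z,\tau}\le[h]_{z',\tau}\quad\text{if }[Y]_{z,\tau}\le z',\tag{A3}
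$$
$$
\|h_y\|_{z/2,\tau/2}\le3[h]_{z,\tau}/z,\tag{A4}
$$
$$
\Big\|\int_{t_1}^th\,dt'\Big\|_{z,\tau}\le\sup_y\int_{t_1}^{t_2}|h|_{z,\tau}\,dt'+\tau\|h\|_{z,\tau}.\tag{A5}
$$
Rule (A3) also holds with $\|\cdot\|$ in place of $[\,\cdot\,]$ in its conclusion. In one variable, $[h]_z\le z\|h'\|_z$.

To verify these rules, note that the majorant gives the weight $z^a\tau^b/n!$ to a Taylor coefficient of total degree $n=a+b$. Rule (A1) follows from $n_1!\,n_2!\le(n_1+n_2)!$.

If all $n_i\ge1$, then $j!\,n_1!\cdots n_j!\le(n_1+\dots+n_j)!$. So a product of $j$ series without constant term gains a factor $1/j!$. Substituting the series of $Y$ into that of $h$ then gives (A3).

The other rules are termwise comparisons. For (A4) one uses $n^22^{1-n}\le3$.

Balls for $\|\cdot\|_{z,\tau}$ are closed under uniform convergence, by the Arzelà–Ascoli theorem and Fatou's lemma.

We fix a nondecreasing function $\chi$, equal to 0 on $(-\infty,1/3]$ and to 1 on $[2/3,\infty)$, with $|\chi^{(n)}|\le C^n\,n!^2$.

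## APPENDIX B: THE DISTORTION

We prove Lemma 1. Let $(s_i)_{i\ge1}$ be dense in $(0,\infty)$. Write the right tangent line of $\zeta$ at $s_i$ as $(1+a_i)s-c_i$. Put $a_0=1/d-1$ and $c_0=0$. The conditions (1.7) give
$$
0\le c_i\le1,\qquad0\le a_i\le\zeta(1),\qquad\zeta(s)-s=\sup_{i\ge0}(a_is-c_i).\tag{B1}
$$
Here $c_i\le1$ is the differentiated form of the last condition in (1.7).

Let $\kappa(y)=\chi(k^2(1-|y|))$, and let $\Phi^\xi$ be the flow of the vector field $v(y)=-y\kappa(y)^2$. For $\xi\ge0$ and $|y|\le1-k^{-2}$ we have $\Phi^\xi(y)=e^{-\xi}y$. Moreover, for all $y$,
$$
e^{-\xi}\le(\Phi^\xi)'\le(1+Ck^2\xi)^2\qquad(\xi\ge0).\tag{B2}
$$
The quadratic bound is of the type found by Polterovich and Sodin [19].

To prove (B2), put $y_\xi=\Phi^\xi(y)$. The bounds are clear where $v(y)=0$. Elsewhere,
$$
(\Phi^\xi)'(y)=\frac{v(y_\xi)}{v(y)}=\frac{y_\xi}{y}\,\frac{\kappa(y_\xi)^2}{\kappa(y)^2}.
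$$
The first factor lies in $[e^{-\xi},1]$. Also $\frac d{d\xi}\kappa(y_\xi)^{-1}=y_\xi\kappa'(y_\xi)\in[-Ck^2,0]$. Hence $1\le\kappa(y_\xi)/\kappa(y)\le1+Ck^2\xi$, as required.

For an interval $\Lambda$, let $\Phi_\Lambda^\xi$ be the flow transported by the affine map from $[-1,1]$ onto $\Lambda$. Put $\Lambda_0=[0,1-k^{-2}]$. Divide the rest of $[0,1]$ into $k+1$ equal intervals $\Lambda_*,\Lambda_1,\dots,\Lambda_k$. We apply the following flows, one after another:

- on $\Lambda_0$, the flow for time $a_0k$;
- on $\Lambda_*$, the flow for time $-k$;
- on each $\Lambda_i$ with $i\ge1$, the flow for time $-c_ik$, followed by the flow of the middle half of $\Lambda_i$ for time $(a_i+c_i)k$.

The total running time is at most $Ck^2$.

The $n$th derivative of each vector field is bounded by $C(Ck^5)^nn!^2$. Its norm $\|\cdot\|_{2z}$ is therefore at most $C$. Picard iteration and (A3) give $\|\Phi_\Lambda^\xi-\mathrm{id}\|_z\le C|\xi|$ for $|\xi|\le z/C$. Cutting the flows into steps of duration at most $z/(100C)$ yields the $M\le\Pi$ maps $g_j$.

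Parts (a) and (c) follow from (B2) and from the linear zones of $\Lambda_*$ and $\Lambda_0$.

For (b), note that $\phi_j'\ge e^{-a_0k}$ on $\Lambda_0$ and $\phi_j'\ge1/\Pi$ on $\Lambda_*$. On $\Lambda_i$, the first flow maps the central part of relative length $\frac12e^{-c_ik}$ linearly onto the middle half. On this part $\phi_j'\ge e^{-a_ik}$, and on half of it $\phi_M'=e^{-a_ik}$. On the rest of $\Lambda_i$ we have $\phi_j'\ge1/\Pi$.

Both quantities in (b) are thus within a factor $\Pi$ of $\max_{0\le i\le k}e^{(a_is-c_i)k}$. Equation (B1) completes the proof. ∎

## APPENDIX C: ONE MOVE

We prove Lemma 2. Put $h=g-\mathrm{id}$ and
$$
B=\int_{t_1}^{t_2}m(\theta_0,t)\,dt,\qquad b(t)=\frac{m(\theta_0,t)}B,\qquad\mu(y,t)=\frac{m(\theta_0+\rho y,t)}{m(\theta_0,t)}.
$$
By (2.10), $B\ge\langle m\rangle/(3r)$. Since $\int b\,dt=1$ and $|\partial_t\log b|\le2/\tau$, we have $b\le3/\tau$.

In this appendix $\|\cdot\|$ means $\|\cdot\|_{z,\tau/K}$. By (A1), (A2) and (A5), the operator $\mathcal IP=\int_{t_1}^tbP\,dt'$ has norm at most $e^{2/K}(1+3/K)\le2$. On $|y|\le2$, property (i) gives $\|\log\mu\|_{2,2\tau/K}\le12/K$. Hence
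$$
\|\mu-1\|_{1,\tau/K}+\|\mu_y\|_{1,\tau/K}\le C/K.\tag{C1}
$$

*Flight.* Write $\theta=\theta_0+\rho(y+D)$, and measure the momentum $P$ in units of $\rho/B$. The old equations of motion become
$$
\dot D=b\mu P,\qquad\dot P=-\tfrac12b\mu_yP^2,\tag{C2}
$$
with $\mu$ and $\mu_y$ evaluated at $(y+D,t)$. We need a solution with $D(y,t_1)=0$ and $D(y,t_2)=h(y)$.

Given $(D,P)$, define
$$
R=-\tfrac12\mathcal I(\mu_yP^2),\qquad S=\mathcal I\big(R+(\mu-1)P\big),\qquad P_1=h-S(\cdot,t_2).
$$
A fixed point of the map $(D,P)\mapsto(\mathcal IP_1+S,\ P_1+R)$ solves (C2) with these boundary values.

Consider the pairs that vanish off the support of $h$ and satisfy $\|D\|,\|P\|\le3z/100$. For them, (C1) and (A3) give $\|R\|,\|S\|\le Cz/K$. The map therefore preserves this set. By (C1), its Lipschitz constant in the uniform norm is at most $C/K$. The set is complete in that norm, so a fixed point exists.

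*Starting and stopping.* Define
$$
Y=\begin{cases}y+\chi(t-t_1)D,&t\le t_2-1,\\ y+h+\chi(t_2-t)(D-h),&t\ge t_1+1.\end{cases}
$$
Both expressions equal $y+D$ on $[t_1+\frac23,t_2-\frac23]$. For large $k$ the cutoffs have norm at most 2, so $\|Y-y\|\le9z/100$. By (A4), $\|Y_y-1\|_{z/2,\tau/2K}\le0.27$. Since $-\log0.73<1/3$, this proves (2.11).

*The force.* Let $x(y,t)=u(\theta_0+\rho Y,t)$, so that $x_y=\rho JY_y$. By (2.3),
$$
G=\frac{x_y}{Y_y}\Big(Y_{tt}+2(\log J)_tY_t+\rho(\log J)_\theta Y_t^2\Big).\tag{C3}
$$
By (C2), $G$ vanishes outside the first and last unit intervals of time. These lie in the window, and we now restrict to them.

Call a function of $(y,t)$, $0\le y\le1$, *moderate* if it and each of its derivatives are bounded by $C(K/\tau)^C$. By the bounds above, (i) and (2.6), the following functions are moderate:
$$
Y,\quad Y_y^{-1},\quad\mu P,\quad(\log J)_t,\quad\rho(\log J)_\theta,\quad x_y,\quad\partial_y\log x_y,\quad\partial_t\log x_y.
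$$
So is $x_t$. Indeed, (ii) gives $u=\omega t+\int_0^\theta J\,d\theta'$ on $[0,1]^2$. The pure time derivatives of $u$ are then controlled by $|\partial_t^nJ|\le C\tau^{-n}J$ and $\int_0^1J\,d\theta=1$.

In the window $m\le r^2/w^2$, so $b\le3\varepsilon/w^2$. By (i), $b$ is therefore $\varepsilon w^{-2}$ times a moderate function. The function $D$ on the first interval, and $D-h$ on the last, are integrals of $b\mu P$ over a time at most 1. Hence $Y_t$ is also $\varepsilon w^{-2}$ times a moderate function. By (C3), $G$ is $\varepsilon w^{-2}x_y$ times a moderate function.

The derivatives in the original variables are
$$
\partial_x=x_y^{-1}\partial_y,\qquad\partial_t|_x=\partial_t-x_tx_y^{-1}\partial_y.
$$
Each of them takes $x_y^j$ times a moderate function to $x_y^{j-1}$ times a moderate function. In the window $x_y\ge w/(2K^2)$. For $N\ge1$ we conclude that
$$
\|G\|_{C^N}\le C(K/\tau)^C\,\varepsilon\,w^{-N-1},
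$$
which is (2.7). ∎

## REFERENCES

[1] J. M. Greene, J. Math. Phys. **20**, 1183 (1979).

[2] S. J. Shenker and L. P. Kadanoff, J. Stat. Phys. **27**, 631 (1982).

[3] R. S. MacKay, Physica D **7**, 283 (1983).

[4] C. Chandre, M. Govin, H. R. Jauslin, and H. Koch, *Universality for the breakup of invariant tori in Hamiltonian flows*, Phys. Rev. E **57**, 6612 (1998).

[5] H. Koch, Discrete Contin. Dyn. Syst. **11**, 881 (2004); Ergodic Theory Dynam. Systems **28**, 1879 (2008).

[6] G. Arioli and H. Koch, Commun. Math. Phys. **295**, 415 (2010); H. Koch, Discrete Contin. Dyn. Syst. **36**, 7029 (2016).

[7] J. M. Greene and J.-M. Mao, Nonlinearity **3**, 69 (1990).

[8] A. Olvera and N. P. Petrov, SIAM J. Appl. Dyn. Syst. **7**, 962 (2008); arXiv:nlin/0609024.

[9] B. R. Hunt, K. M. Khanin, Ya. G. Sinai, and J. A. Yorke, J. Stat. Phys. **85**, 261 (1996).

[10] M. R. Herman, Astérisque **103–104** (1983).

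[11] A. Avila and B. Fayad, *Non-differentiable irrational curves for $C^1$ twist map*, arXiv:1909.13556.

[12] L. Wang, *Nondifferentiability on irrational invariant graphs of smooth area-preserving twist maps*, arXiv:2611.16294; *Jacobi fields and Denjoy dynamics on Aubry–Mather sets*, arXiv:2612.10294.

[13] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).

[14] D. Turaev, Nonlinearity **16**, 123 (2003).

[15] J. N. Mather, *Destruction of invariant circles*, Ergodic Theory Dynam. Systems **8**, 199 (1988).

[16] P. Guarino and W. de Melo, J. Eur. Math. Soc. **19**, 1729 (2017).

[17] D. Salamon and E. Zehnder, Comment. Math. Helv. **64**, 84 (1989).

[18] A. Bounemoura and J. Féjoz, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **19**, 1225 (2019).

[19] L. Polterovich and M. Sodin, J. Anal. Math. **92**, 191 (2004).
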